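\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\g}{\gamma}
\newcommand{\He}{\mathbb{H}}

\title{A short proof that the connective constant\\
of the honeycomb lattice is $\sqrt{2+\sqrt2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Duminil-Copin and Smirnov that
self-avoiding walks on the hexagonal lattice have growth rate
$\sqrt{2+\sqrt2}$. Their parafermionic cancellation is used in the form of one
finite identity. Outside a wedge of angle $\pi/3$ the boundary terms of this
identity vanish, which gives the lower bound. In a convex polygon they are
positive, and the pigeonhole principle turns this into the upper bound.
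Strips, bridges and generating functions are not needed.
\end{abstract}

\section{Introduction}

Self-avoiding walks, that is, lattice paths which never return to a vertex, go
back to the work of P.~Flory \cite{Flory} on long polymer molecules. The book
\cite{MS} is the standard reference. The first question about such walks is how
many there are.

On the hexagonal lattice $\He$, let $c_n$ count those with $n$ steps and a
given first vertex. Splitting a walk in two gives $c_{n+m}\le c_nc_m$, so by
Fekete's lemma the \emph{connective constant}
\[
  \mu=\lim_{n\to\infty}c_n^{1/n}
\]
exists. Its value was predicted by B.~Nienhuis \cite{Nienhuis} and established
by H.~Duminil-Copin and S.~Smirnov \cite{DCS}.

Their proof starts from a local relation for a complex observable. They sum it
over a trapezoid and pass to an infinite strip. The lower bound on $\mu$ then
comes from a case distinction and a quadratic recursion in the width of the
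strip, and the upper bound from the decomposition of walks into bridges due to
Hammersley and Welsh \cite{HW}. The later accounts known to us
\cite{Klazar,Grimmett,BDGS} follow this plan. Single steps have been
streamlined: the terms responsible for the case distinction can be shown to
vanish \cite{GM}, and there is a shorter route from bridges to walks
\cite{Hutchcroft}. Here we keep the cancellation behind the local relation and
replace everything that follows it.

\begin{theorem}[Duminil-Copin and Smirnov]\label{thm}
The connective constant of $\He$ is
\[
  \mu=\sqrt{2+\sqrt2}.
\]
\end{theorem}

Tile the plane by equilateral triangles of side $1$, called \emph{cells}. Their
centres are the vertices of $\He$, and the midpoints of their sides are its
\emph{mid-edges}. From now on, a \emph{walk} $\g$ of \emph{length}
$\ell(\g)=n\ge1$ starts at a mid-edge, follows $\He$ through $n$ distinct cells
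without backtracking, and stops at the mid-edge where it leaves the last one.
It meets the sides of cells at right angles, and turns left or right by $\pi/3$
at each centre.

Let $w_n$ be the number of walks of length $n$ whose first mid-edge and first
cell are prescribed, and put $w_0=1$. For $n\ge1$, a path counted by $c_n$ can
be given a half-edge at each end in four ways, and the three possible first
mid-edges occur equally often. So $3w_{n+1}=4c_n$, and $\mu=\lim w_n^{1/n}$.

Several ideas below are borrowed. The weight and the cancellations in
Lemma~\ref{lem:identity} are those of \cite{DCS}, and the lemma itself is the
coefficientwise form of the off-critical identity of Elvey Price, de Gier,
Guttmann and Lee \cite{EGGL}. Lemma~\ref{lem:convex} is known for trapezoids
\cite{DCS} and triangles \cite{GM}. Duminil-Copin \cite{DC} used a non-convex
domain to control the sign of boundary terms in FK percolation, and noted that
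related arguments apply to $O(n)$ models. Choosing the best of several shifted
grids is a standard device in approximation algorithms \cite{HM,Baker}. What
appears to be new is the exact formula \eqref{eq:wedge} and the use of shifted
grids in place of bridges.

Section~2 defines the weight and proves the identity. Section~3 applies it
twice to obtain Theorem~\ref{thm}. Section~4, which is not needed for the
proof, compares the result with predictions from physics. Throughout,
\[
  x_c:=\frac1{2\cos(\pi/8)}=\frac1{\sqrt{2+\sqrt2}}.
\]

\section{Parafermionic weight}

A \emph{domain} is a union $\Omega$ of closed cells whose boundary is a simple
polygonal line (closed, or infinite in both directions) and whose complement is
connected and unbounded. Fix a mid-edge $a\in\partial\Omega$. A \emph{walk in
$\Omega$} starts at $a$ and uses only cells of $\Omega$. It is a
\emph{crossing} if it also ends on $\partial\Omega$, necessarily at a point
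other than $a$.

We need one fact of plane topology, the theorem of turning tangents
\cite{Hopf}: \emph{when a simple closed polygon is traversed counterclockwise,
that is, with its inside on the left, its signed turning angles add up to
$2\pi$.}

\begin{definition}
Let $t(\g)$ be the number of left turns of $\g$ minus the number of its right
turns. The \emph{parafermionic weight} of $\g$ is
\[
  \omega(\g)=x_c^{\ell(\g)}\cos\frac{\pi\,t(\g)}8.
\]
\end{definition}

\begin{lemma}\label{lem:identity}
For every domain $\Omega$ and every $n\ge1$,
\begin{equation}\label{eq:identity}
  \sum_{\substack{\g\text{ walk in }\Omega\\ \ell(\g)=n}}\omega(\g)
  \;+\sum_{\substack{\g\text{ crossing of }\Omega\\ \ell(\g)<n}}\omega(\g)
  \;=\;1.
\end{equation}
\end{lemma}

\begin{proof}
For $n=1$ there are two walks, each of weight $1/2$. To pass from $n$ to $n+1$,
we must show that the walks of length $n$ which are not crossings have the same
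total weight as the walks of length $n+1$. Each walk $\g$ of the former kind
ends heading for the centre $v$ of a cell of $\Omega$. There are two cases.
\begin{itemize}
\item \emph{The walk has not visited $v$.} It then has two extensions through
$v$, one turning left and one turning right. Their weights add up to
$\omega(\g)$, since
\[
  x_c\Big(\cos\frac{\pi(t+1)}8+\cos\frac{\pi(t-1)}8\Big)=\cos\frac{\pi t}8.
\]
Every walk of length $n+1$ is obtained exactly once in this way.

\item \emph{The walk has visited $v$.} It has used two edges at $v$ and now
approaches along the third. Up to one missing half-edge, it consists of a stem
from $a$ to $v$ followed by a simple loop from $v$ to $v$. Reversing the loop
groups these walks into pairs of equal length (Fig.~\ref{fig}). We check that
each pair has total weight zero.

The complement of $\Omega$ is connected and unbounded, so it lies outside the
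loop. Hence so do $a$ and the stem, and the inner angle of the loop at $v$ is
$2\pi/3$. Traversed counterclockwise, the loop therefore turns left at $v$, and
has six more left turns than right turns in all. The walk which follows it in
this direction makes the same turns, except that at $v$, arriving from the
stem, it turns right. This walk has $t=s+4$, where $s$ is the contribution of
the turns before $v$. In the same way its partner has $t=s-4$. The arguments of
the two cosines differ by $\pi$, so the weights cancel.\qedhere
\end{itemize}
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8,baseline=0pt]
  \draw[thick,->] (-2,0)--(-1,0)--(-0.5,-0.866)--(0.5,-0.866)--(1,0)
     --(0.5,0.866)--(-0.5,0.866)--(-0.75,0.433);
  \fill (-1,0) circle (2pt) node[right] {$v$};
  \node at (0,-1.5) {$s+4$};
  \begin{scope}[xshift=3.8cm]
  \draw[thick,->] (-2,0)--(-1,0)--(-0.5,0.866)--(0.5,0.866)--(1,0)
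     --(0.5,-0.866)--(-0.5,-0.866)--(-0.75,-0.433);
  \fill (-1,0) circle (2pt) node[right] {$v$};
  \node at (0,-1.5) {$s-4$};
  \end{scope}
\end{tikzpicture}
\hspace{1cm}
\begin{tikzpicture}[baseline=-10pt]
  \clip (-2.5,-2) rectangle (2.5,1.2);
  \foreach \k in {-2,...,1}
     \draw[gray!50] (-3,0.866*\k)--(3,0.866*\k);
  \foreach \j in {-5,...,4}{
     \draw[gray!50] (\j-1,-2.598)--(\j+1.5,1.732);
     \draw[gray!50] (\j+2,-2.598)--(\j-0.5,1.732);}
  \filldraw[fill=gray!30] (-2,-2.598)--(-0.5,0)--(0.5,0)--(2,-2.598);
  \draw[thick,->] (0,0)--(0,0.289)--(0.5,0.577)--(1,0.289)--(1,-0.289)
     --(1.5,-0.577)--(1.5,-1.155)--(1.25,-1.299);
  \fill (0,0) circle (1.6pt) node[below] {$a$};
  \node at (-1.5,0.5) {$U$};
\end{tikzpicture}
\caption{\textbf{Left.} Two walks whose weights cancel.
\textbf{Right.} The domain $U$ of Section~3, with a crossing for which $t=-4$.}
\label{fig}
\end{figure}

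For a crossing, $t$ can be read off from the boundary.

\begin{lemma}\label{lem:turn}
Orient $\partial\Omega$ with $\Omega$ on its left. If the oriented boundary
turns by a total angle $\theta$ on its way from $a$ to a mid-edge $b$, then
every crossing $\g$ ending at $b$ has $t(\g)=3\theta/\pi-3$.
\end{lemma}

\begin{proof}
Follow the boundary from $a$ to $b$ and return along $\g$. This is a simple
polygon, which turns left by $\pi/2$ at both $a$ and $b$. It is traversed
counterclockwise, because the complement of $\Omega$ lies outside it and on its
right. Thus $\theta+\pi-\frac\pi3t(\g)=2\pi$.
\end{proof}

\section{Proof of Theorem~\ref{thm}}

\paragraph{Counting outside a wedge.}
Place the tiling so that the segment $[-\frac12,\frac12]\times\{0\}$ is a side
of a cell, and let $a$ be the origin. Removing a wedge of angle $\pi/3$ with
this segment as its blunt tip leaves the domain
\[
  U=\mathbb R^2\setminus
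  \big\{(x,y):\ y<0,\ |x|<\tfrac12+|y|/\sqrt3\,\big\},
\]
see Fig.~\ref{fig}. A crossing of $U$ ends on one of the two slanted sides. For
the right one, Lemma~\ref{lem:turn} with $\theta=-\pi/3$ gives $t=-4$. For the
left one, $t=4$ by symmetry. So every crossing has weight zero, and
\eqref{eq:identity} becomes
\begin{equation}\label{eq:wedge}
  \sum_{\substack{\g\text{ walk in }U\\ \ell(\g)=n}}\cos\frac{\pi\,t(\g)}8
  \;=\;x_c^{-n}\qquad(n\ge1).
\end{equation}

\paragraph{Counting inside a convex polygon.}
Here it is the first sum in \eqref{eq:identity} that disappears.

\begin{lemma}\label{lem:convex}
If the domain $\Omega$ is a convex polygon, then for every mid-edge
$a\in\partial\Omega$,
\[
  \sum_{\g\text{ crossing of }\Omega}x_c^{\ell(\g)}\le3.
\]
\end{lemma}

\begin{proof}
Taking $n$ larger than the number of cells of $\Omega$ in \eqref{eq:identity}
shows that the crossings have total weight $1$. By convexity
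$0\le\theta\le2\pi$ in Lemma~\ref{lem:turn}, so $|t(\g)|\le3$ for each of them.
Hence $\omega(\g)\ge\cos(3\pi/8)\,x_c^{\ell(\g)}\ge\frac13x_c^{\ell(\g)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
The sum in \eqref{eq:wedge} has at most $w_n$ terms, each at most $1$. So
$w_n\ge x_c^{-n}$, and $\mu\ge x_c^{-1}$.

For the upper bound, fix an integer $L\ge1$. The sides of the cells form three
families of parallel lines. Number the lines of each family consecutively, and
colour each line by its number modulo $L$. A mid-edge lies on exactly one line
and takes its colour. The lines of any one colour cut the plane into convex
polygons, which we call \emph{blocks}. A block lies in a rhombus of side $L$,
so it has at most $2L^2$ cells. Put
\[
  M=\sum_{m=0}^{2L^2}w_mx_c^m.
\]

A walk counted by $w_n$ passes through $n-1$ mid-edges between its ends. By the
pigeonhole principle, some colour occurs $k\le n/L$ times among them. Cut the
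walk at these $k$ mid-edges. Each of the $k+1$ pieces stays in one block of
that colour. The first and last pieces thus have length at most $2L^2$, and
every other piece is a crossing of its block.

Fix the colour and $k$, and sum $x_c^{\ell}$ over all such sequences of pieces,
ignoring their mutual avoidance and their total length. Each piece determines
the first mid-edge and first cell of the next one, and hence its block. We may
therefore sum over the pieces one at a time, from the last to the first. An end
piece contributes a factor at most $M$, and any other piece a factor at most
$3$ by Lemma~\ref{lem:convex}. The result is at most $M^23^k$. Adding over the
$L$ colours and over $k$, we get
\begin{equation}\label{eq:upper}
  w_nx_c^n\;\le\;L\sum_{0\le k\le n/L}M^23^k\;\le\;2LM^2\,3^{n/L}.
\end{equation}
Since $M$ does not depend on $n$, taking $n$-th roots gives
$\mu x_c\le3^{1/L}$. As $L$ was arbitrary, $\mu\le x_c^{-1}$.
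\end{proof}

\begin{remark}\label{rem}
The argument also recovers the Hammersley--Welsh estimate: for some constant
$C$,
\[
  \mu^n\le w_n\le e^{C\sqrt n}\mu^n.
\]
Indeed, with $S_n=\sum_{m\le n}w_mx_c^m$, inequality \eqref{eq:upper} gives
$S_n\le2(n+1)L\,3^{n/L}S_{2L^2}^2$. For $n\ge18$, take
$L=\lfloor\sqrt{n/18}\rfloor$ to obtain
$\log S_n\le C_0\sqrt n+2\log S_{\lfloor n/9\rfloor}$ with an absolute constant
$C_0$. By induction $\log S_n\le C\sqrt n$, provided $C\ge3C_0$ is large enough
to cover $n<18$. The lower bound on the weight of bridges found along the way
in \cite{DCS} is bypassed by our proof, and is not reproved here.
\end{remark}

\section{Conjectures}

The bounds of Remark~\ref{rem} are not sharp. The upper one is improved in
\cite{DGHM}, and Nienhuis \cite{Nienhuis} predicted that
$c_n=n^{11/32+o(1)}\mu^n$.

Formula \eqref{eq:wedge} ties a correction of this kind to the winding of the
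walk. Let $u_n$ be the number of walks of length $n$ in $U$, and let
$\mathbb E_n$ denote the average over them. Then \eqref{eq:wedge} reads
\[
  u_n\;\mathbb E_n\Big[\cos\frac{\pi t}8\Big]=\mu^n.
\]
Starting from the Gaussian law for the winding predicted by Duplantier and
Saleur \cite{DS}, the authors of \cite{EGGL} argue that such an average decays
with exponent $9/64$ in a wedge of any angle. For $U$, their prediction is
therefore equivalent to a statement about counting alone.

\begin{conjecture}
As $n\to\infty$, one has $u_n=n^{9/64+o(1)}\mu^n$.
\end{conjecture}

\end{document}
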